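\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[Transverse fibrations, neighborhoods of curves and forests]{Transverse fibrations, neighborhoods of rational curves and forests of multilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the transverse fibrations of an $n$-dimensional complex analytic neighborhood of a rational curve with ample normal bundle. They form finitely many affine spaces. When they are finite in number, there are at most $\lfloor(3n-1)/2\rfloor$ of them, and this is sharp for every $n$. If $n+2$ of them are in general position, the neighborhood is that of a line in $\Pp^n$. For $n=2$ we recover the three fibrations theorem of Falla Luza and Loray. The bounds come from a classification of the algebraic relations between fibrations. We also give the sharp answer for every other projective submanifold with ample normal bundle.
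\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Projection onto a line $C\subset\Pp^n$, from a codimension two subspace disjoint from $C$, is a holomorphic retraction of a neighborhood of $C$. We call such a retraction a {\bf transverse fibration}. The {\bf linear} neighborhood $(\Pp^n,C)$ thus carries a $(2n-2)$-dimensional affine space of them. The diagonal of $(\Pp^1)^n$ carries exactly $n$. One may ask what happens for an arbitrary germ of complex manifold $(X,C)$ along a smooth rational curve with ample normal bundle, and how many fibrations force the germ to be linear.

For surfaces, the answer is due to Falla Luza and Loray: \emph{three transverse fibrations imply linearity}. This was announced in \cite{CRAS} for any positive self-intersection, and is the main theorem of \cite{FL} for self-intersection $+1$, where the proof uses Mishustin's normal form and Gr\"obner bases. Falla Luza and Sad gave a geometric proof in \cite{FS}. For the dual projective structure, fibrations are first integrals of the geodesics that are fractional-linear in the slope (see Kry\'nski \cite{Kry}), and for metrics these are studied in \cite{AA,Kru}. In higher dimension, Falla Luza, Loray and Pereira \cite{FLP} construct neighborhoods with few meromorphic functions, and Falla Luza and Rosas \cite{FR} construct neighborhoods with any prescribed number $\ell\le n$ of codimension one foliations. We know of no earlier bound on the number of transverse fibrations for general $n$.

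The case of surfaces suggests the bound $n$, which is wrong. For $n\ge3$, a general hypersurface of degree $(1,\dots,1)$ in $(\Pp^1)^{n+1}$ contains curves with normal bundle $\OO(1)^{n-1}$ and exactly $n+1$ fibrations, and fiber products of such threefolds over $\Pp^1$ have even more. Our main result, Theorem \ref{main}, says that these examples are extremal. \emph{In dimension $n$, the transverse fibrations form finitely many affine spaces. If they are finite in number, there are at most}
$$\left\lfloor\frac{3n-1}{2}\right\rfloor$$
\emph{of them, and this number is attained. If $n+2$ of them are in general position, the neighborhood is linear.} More generally, linearity follows from any family of fibrations whose differentials form a $3$-connected matroid of rank $n$. Three fibrations on a surface are the smallest such family.

In section \ref{sec:degreeone} we replace fibrations by line bundles of degree one on $C$, and pass to projective models of the fields generated by their sections. In section \ref{sec:adjoint} we show that functions of degree one tied by two relations produce a new line bundle of degree one, namely an adjoint bundle. This leads in section \ref{sec:forest} to a classification (Theorem \ref{forest}): \emph{the relations between all line bundles of degree one are given by multilinear equations arranged along a} {\bf forest}, \emph{and every forest satisfying two simple conditions occurs.} The bounds are deduced in section \ref{sec:several}.

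Section \ref{sec:higher} treats all other projective submanifolds $Z$ with ample normal bundle. There is at most one fibration unless $Z\simeq\Pp^d$, and for $d\ge2$ there are at most $\lfloor n/d\rfloor$ families, which is sharp. Finally, we see in section \ref{sec:remarks} that a non flat anti-self-dual conformal structure in dimension four has at most four compatible hypercomplex structures.

Several ideas are borrowed. Lemma \ref{model} is the classical counting argument for meromorphic functions (see Andreotti \cite{An}). Algebraic models and deformations of $C$ are used for surfaces by Lvovski \cite{Lv}. The varieties we meet are multiplicity-free in the sense of Brion \cite{Br} (see also \cite{Larson}), and Lemma \ref{mu} is in the spirit of that theory. Proposition \ref{double} refines, in our setting, the lemmas of Ingleton--Main \cite{IM} and Dress--Lov\'asz \cite{DL} on algebraic matroids. The forest is analogous to the tree decomposition of Cunningham and Edmonds \cite{CE}. We do not use the two-dimensional theorem.

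\section{Transverse fibrations vs functions of degree one}\label{sec:degreeone}

In sections \ref{sec:degreeone} to \ref{sec:forest}, $(X,Z)$ is a germ of $n$-dimensional complex manifold along $Z\simeq\Pp^d$, $1\le d<n$, with ample normal bundle $N$, and $C\subset Z$ is a line. The main case is $Z=C$. Functions, divisors, bundles and sections are germs along $Z$, and $\MM$ is the field of meromorphic functions. Each argument involves finitely many such objects, and takes place on a connected representative $X$ where they are defined.

\subsection{Line bundles of degree one}
The \emph{degree} of a line bundle is its degree on $C$. A nonzero section of a vector bundle $V$ vanishes to some order $k\ge0$ along $Z$, and its \emph{leading term} is a nonzero section of $V|_Z\otimes\Sym^kN^*$. On every line of $Z$, the summands of $N^*$ have negative degree.

\begin{lemma}\label{positive}
If a line bundle of degree $\le0$ has a nonzero section, this section vanishes nowhere. In particular, nonzero effective divisors have positive degree.
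\end{lemma}

\begin{proof}
Restricting the leading term to a general line, we see that $k=0$ and that the degree is $0$. The section is then a nonzero constant on $Z$.
\end{proof}

Hence two distinct effective divisors of degree one have no common component. We say that $h\in\MM$ has \emph{degree one} if its polar divisor does, and we denote by $L_h$ the line bundle of this divisor. Equivalently, $h$ is the ratio of two independent sections of a line bundle $L_h$ of degree one. Let $\LL$ be the set of isomorphism classes of line bundles $L$ of degree one with $h^0(L)\ge2$. The \emph{weight} of $L$ is $a_L=h^0(L)-1$.

\subsection{Algebraic models}
The bundle $T_X|_C$ is ample. By Kodaira's theorem \cite{Ko}, applied to graphs, the maps $f_t:\Pp^1\to X$ close to a parametrization of $C$ form a connected manifold $T$. Both $(t,x)\mapsto f_t(x)$ and $t\mapsto(f_t(0),f_t(\infty))$ are submersions. In particular, a general $f_t$ avoids any given analytic set of codimension two.

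Let $Y$ be a smooth projective model of a finitely generated subfield of $\MM$, with $m=\dim Y\ge1$. We get a meromorphic map $\phi:X\dashrightarrow Y$ with Zariski dense image, holomorphic outside codimension two. Line bundles and sections pull back by $\phi$, and $\phi^*$ is injective on sections. For $t$ outside a proper analytic subset of $T$, the curves $g_t=\phi\circ f_t$ have a common homology class $\beta$, and $\deg\phi^*A=A\cdot\beta$ for all $A\in\Pic(Y)$. The pairs $(g_t(0),g_t(\infty))$ are Zariski dense in $Y\times Y$.

\begin{lemma}\label{model}
The generic rank of $\phi$ is $m$, and $K_Y\cdot\beta\le-(m+1)$. In particular, elements of $\MM$ are algebraically independent if, and only if, their differentials are linearly independent over $\MM$.
\end{lemma}

\begin{proof}
Let $\rho$ be the generic rank and $A$ an ample bundle on $Y$. The curves $f_t$ through a general point $p=f_{t_0}(0)$ fill an open set. So a section of $kA$ whose pull-back vanishes at $p$ to order $>kA\cdot\beta$ is zero. Near $p$, the map $\phi$ factors through a manifold of dimension $\rho$. Thus $h^0(kA)=O(k^\rho)$ and $\rho=m$.

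It follows that $t\mapsto(g_t(0),g_t(\infty))$ is generically a submersion, so that $g_t^*T_Y$ is ample. This bundle also contains $T_{\Pp^1}=\OO(2)$ as a subsheaf, so its degree is at least $m+1$.
\end{proof}

\begin{lemma}\label{connected}
Let $h_1,\dots,h_k$ be functions of degree one that are morphisms $Y\to\Pp^1$. Then $h=(h_1,\dots,h_k):Y\to(\Pp^1)^k$ has connected fibers. Consequently, a field generated by finitely many functions of degree one is algebraically closed in $\MM$.
\end{lemma}

\begin{proof}
The space $\overline M_{0,2}(Y,\beta)$ of two-pointed stable maps is projective \cite{FP}, and its image in $Y\times Y$ is Zariski dense. So any two points $p,q$ are the marked points of a stable map from a tree of rational curves. Each $h_i$ maps exactly one component isomorphically onto $\Pp^1$, and contracts the others. If that component belongs to the chain joining the two marked points, then $h_i(p)\ne h_i(q)$. Therefore, when $h(p)=h(q)$, the whole chain lies in a fiber of $h$.

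For the last assertion, let $g\in\MM$ be algebraic over $\CC(h_1,\dots,h_k)$ and take for $Y$ a model of $\CC(h_1,\dots,h_k,g)$. Then $h$ is generically finite with connected fibers, hence birational onto its image.
\end{proof}

\begin{lemma}\label{linear}
Let $L\in\LL$, and let $V\subset H^0(L)$ have finite dimension $a+1\ge2$. The map $X\dashrightarrow\Pp^a$ defined by $V$ is dominant, so that $a_L\le n$. A function of degree one which is algebraic over $\CC(\Pp^a)$ is a ratio of elements of $V$.
\end{lemma}

\begin{proof}
A general $f_t$ is mapped isomorphically onto a line. The Zariski closure of the image therefore contains the line through any two of its points. It is a linear subspace, hence all of $\Pp^a$, and our lines are Zariski dense in the Grassmannian. By Lemma \ref{connected}, the given function is rational on $\Pp^a$. It has degree one on a general line, so it is a ratio of linear forms.
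\end{proof}

For each $L\in\LL$, fix a nonzero section $s_L$. The differentials $d(s/s_L)$, $s\in H^0(L)$, form a $\CC$-vector space $U_L$ of dimension $a_L$. They span an $\MM$-vector space $W_L$ of meromorphic $1$-forms, also of dimension $a_L$. Lemmas \ref{model} and \ref{linear} give, for $h$ of degree one,
\begin{equation}\label{star}
dh\in W_L\iff L_h=L .
\end{equation}

\subsection{Transverse fibrations}
We say that $L\in\LL$ is \emph{regular} if the restriction $H^0(L)\to H^0(Z,\OO(1))$ is onto.

\begin{prop}\label{affine}
The set of transverse fibrations is the disjoint union, over all regular $L\in\LL$, of affine spaces of dimension $(d+1)(a_L-d)$.
\end{prop}

\begin{proof}
A retraction $\pi:X\to Z$ gives a bundle $L=\pi^*\OO(1)$ and a right inverse of the restriction map. Conversely, a right inverse defines a retraction. It is determined by this retraction, since holomorphic functions are constant.
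\end{proof}

\begin{lemma}\label{jets}
Let $Z=C$ and $L\in\LL$. A nonzero section of $L$ has nonzero $1$-jet at every point of $C$. If $a_L=n$, then $(X,C)$ is linear.
\end{lemma}

\begin{proof}
The leading term is either a section of $\OO(1)$, with a simple zero, or a section of $N^*(1)$, without zero. If $a_L=n$, then $H^0(L)$ maps isomorphically onto the space of $1$-jets at each point of $C$. So $L$ defines a local biholomorphism to $\Pp^n$ along $C$, which embeds $C$ as a line.
\end{proof}

\section{Dependent functions and adjoint bundles}\label{sec:adjoint}

Consider a finite family $(h_e)_{e\in E}$ of meromorphic functions, and the space $P$ of linear dependences $\sum c_e\,dh_e=0$. An index $e$ is a \emph{coloop} if $c_e$ vanishes identically on $P$. A family without coloop is a \emph{circuit} if $\dim P=1$, and a \emph{double circuit} if $\dim P=2$. A double circuit splits into $s\ge2$ \emph{classes}, two indices being in the same class when $c_e$ and $c_{e'}$ are proportional on $P$.

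\subsection{Sections of the adjoint bundle}

\begin{lemma}\label{mu}
Let $Y$ be a connected projective manifold with morphisms $h_e:Y\to\Pp^1$, $e\in E$. Assume that $h_I=(h_e)_{e\in I}$ has connected fibers for every $I\subset E$, and that $h_E$ is generically finite onto its image. Set $H_e=h_e^*\OO(1)$ and $A=K_Y+\sum_EH_e$. Then $h^0(A)=1$ for a circuit, and $h^0(A)=s-1$ for a double circuit with $s$ classes.
\end{lemma}

\begin{proof}
Write $\mu(Y,E)=h^0(A)$, which is $1$ if $Y$ is a point. If $e$ is a coloop, a general fiber of $h_{E\setminus e}$ is a curve mapped isomorphically onto $\Pp^1$ by $h_e$. Since $A$ has degree $-1$ on it, $\mu(Y,E)=0$.

Assume that $h_e$ is non constant and that $e$ is not a coloop. Then $\sum_{E\setminus e}H_{e'}$ is nef and big, so $H^1(A-H_e)=0$ by the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz}. Restriction to a general fiber $F$ of $h_e$ gives
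$$\mu(Y,E)=\mu(Y,E\setminus e)+\mu(F,E\setminus e).$$
Both pairs on the right satisfy the hypotheses. Their dependences are obtained from $P$ by imposing $c_e=0$ and by forgetting $c_e$, respectively.

We argue by induction on $|E|$. For a circuit, the first pair has a coloop and the second is a circuit. For a double circuit with a class of size $\ge2$, take $e$ in this class: the first pair has a coloop and the second is a double circuit with $s$ classes. If all classes are singletons, either $s=2$ and $Y$ is a point, or the first pair is a circuit and the second has $s-1$ classes.
\end{proof}

By Lemma \ref{connected}, this applies to any finite family of functions of degree one, on a model $Y$ of the field they generate on which they are morphisms. Moreover $H_e\cdot\beta=1$. For a circuit, $|E|=m+1$ and $A$ is effective, so Lemma \ref{model} gives
\begin{equation}\label{canonical}
K_Y\cdot\beta=-(m+1).
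\end{equation}

\subsection{Three functions of rank two}

\begin{prop}\label{triangle}
If three functions $h_1,h_2,h_3$ of degree one form a circuit, then $L_{h_1}=L_{h_2}=L_{h_3}$.
\end{prop}

\begin{proof}
The surface $Y$ is rational, by Lemma \ref{connected}. Since $h_1\circ g_t$ is an isomorphism, $g_t$ embeds $\Pp^1$ as a curve $\Gamma$. By \eqref{canonical} and adjunction, $\Gamma^2=1$, hence $h^0(\OO_Y(\Gamma))=3$. So $L=\phi^*\OO_Y(\Gamma)$ has degree one, and three of its sections define a subfield of $\CC(Y)$ of transcendence degree two. By Lemma \ref{linear}, $L_{h_i}=L$.
\end{proof}

\subsection{Double circuits}

\begin{prop}\label{double}
Let $(h_e)_{e\in E}$ be a double circuit of functions of degree one, with $s\ge3$ classes. There is $L_0\in\LL$ such that
$$\sum_{e\in S}c_e\,dh_e\in W_{L_0}\qquad\text{for every class $S$ and every $c\in P$.}$$
If $s=3$, all these sums are multiples of $dh$, for some function $h$ of degree one.
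\end{prop}

\begin{proof}
Here $|E|=m+2$, so $A\cdot\beta\le1$, while $h^0(A)=s-1\ge2$. By Lemma \ref{positive}, $L_0=\phi^*A$ belongs to $\LL$. The differentials of ratios of sections of $A$ span a subspace $W\subset W_{L_0}$, of dimension $s-2$ by Lemma \ref{linear}.

Fix a class $S$ and a general fiber $F$ of $h_{E\setminus S}$. The restrictions $h_e|_F$, $e\in S$, form a circuit, because the projection $P_S$ of $P$ to $\MM^S$ is a line. We have $A|_F=K_F+\sum_SH_e$, so $h^0(A|_F)=1$ by Lemma \ref{mu}. Ratios of sections of $A$ are thus constant on $F$, and $W$ is contained in the span of the $dh_e$, $e\notin S$.

Identify the span of all the $dh_e$ with $\MM^E/P$. A vector of $\MM^E$ represents an element of the span of the $dh_e$, $e\notin S$, exactly when its $S$-component lies in $P_S$. Hence $W\subset(\bigoplus_SP_S)/P$. Both spaces have dimension $s-2$, so they are equal. This proves both assertions.
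\end{proof}

\section{Classification of relations}\label{sec:forest}

A \emph{forest} on a set of vertices is a collection of finite subsets with at least two elements, called \emph{edges}, which contains no cycle. A cycle consists of $k\ge2$ distinct edges $I_i$ and $k$ distinct vertices $v_i\in I_i\cap I_{i+1}$, $i\in\mathbb Z/k$. Let the vertices carry integer weights $a_v\ge1$. The forest is \emph{admissible} if
\begin{itemize}
\item both vertices of an edge of size two have weight $\ge2$;
\item each edge of size three contains a vertex of weight $\ge2$.
\end{itemize}
The \emph{rank} of a finite forest is $\sum a_v$ minus the number of edges. Such a forest is built from one arbitrary root in each tree, by successively attaching edges made of one old vertex and a set $S$ of new vertices. Each step increases the rank by $\delta=\sum_Sa_j-1$, and in the admissible case
\begin{equation}\label{step}
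\delta\ge\max(1,|S|-1)\ge|S|/2 .
\end{equation}

\begin{thm}\label{forest}
The set $\LL$ is finite. It carries an admissible forest of rank $\le n$, and each edge $I$ carries a multilinear form $F_I$ on $\prod_{L\in I}\Pp^{a_L}$, with the following property. The Zariski closure of the image of
$$X\dashrightarrow\prod_{L\in\LL}\Pp^{a_L}$$
is an irreducible component of the common zero set of the $F_I$, and its dimension is the rank of the forest.

Conversely, every nonempty admissible forest of rank $\le n$ is obtained in this way from an $n$-dimensional neighborhood of a rational curve with ample normal bundle, with all $L\in\LL$ regular.
\end{thm}

\subsection{Primitive relations}
A \emph{relation} is an element $r=(w_L)\in\bigoplus_{\LL}W_L$ with $\sum w_L=0$. Its \emph{size} is the cardinality of its support, which is at least $2$ if $r\ne0$. Let $R_J$ be the space of relations supported in $J\subset\LL$. A nonzero relation is \emph{primitive} if it is not a linear combination of relations of smaller size. Primitive relations span all relations. We define the edges to be their supports.

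By \eqref{star} and Proposition \ref{triangle}, we have:

\begin{lemma}\label{small}
In a relation of size two, neither term is a multiple of the differential of a function of degree one. In a relation of size three, the three terms are not all of this kind.
\end{lemma}

We now translate Proposition \ref{double}. Choose $\CC$-subspaces $U'_L\subset U_L$ for finitely many $L$, and suppose that the relations with $w_L\in\MM U'_L$ form a space $P$ of dimension two. We call $P$ a \emph{plane}. Discard those $L$ for which $P\to W_L$ is zero. Call $L$ \emph{injective} if $P\to W_L$ is injective, and group the remaining ones into \emph{blocks}, according to the kernel of $P\to W_L$.

\begin{lemma}\label{plane}
Assume that a plane has an injective vertex, or at least three blocks. Then there is $L_0\in\LL$ such that every injective vertex equals $L_0$, and $\sum_{L\in B}w_L\in W_{L_0}$ for every block $B$ and every $(w_L)\in P$. If there are exactly three blocks and no injective vertex, these sums are multiples of the differential of a function of degree one.
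\end{lemma}

\begin{proof}
Choose general bases of the spaces $U'_L$. They consist of differentials of functions of degree one, which form a double circuit. Each block gives one class. If $L$ is injective, the elements of $(U'_L)^*$ that restrict into a given line of $P^*$ form a proper $\CC$-subspace, so each basis element of $U'_L$ is a class by itself. This gives at least two classes, and there is a third one because $L$ cannot be the only vertex. Apply Proposition \ref{double}, and use \eqref{star} for the classes with one element.
\end{proof}

\begin{lemma}\label{corank}
If $J$ is finite and $\dim R_J\ge2$, then $R_J$ is spanned by relations supported in proper subsets of $J$. In particular, $\dim R_I=1$ for every edge $I$.
\end{lemma}

\begin{proof}
Fix bases of the $U_L$, and select coordinates that form a basis of $R_J^*$. Setting all but two of the selected coordinates equal to zero defines a plane, and these planes span $R_J$. Consider one of them, $P$. If some vertex of $J$ is discarded, there is nothing to prove. Otherwise $P$ has at most one injective vertex, by Lemma \ref{plane}. It then has at least two blocks, since there is no relation of size one. The kernels of two blocks span $P$.
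\end{proof}

\subsection{Cutting along an edge}
Fix a primitive relation $r=(w_L)$ with support $I$, and set $W_I=\sum_{L\in I}W_L$. Let $B$ be a finite set of nonzero vectors of $\bigcup_{L\notin I}U_L$ which is minimal dependent modulo $W_I$. Its dependence gives a vector $w_B\in W_I$, well defined up to a nonzero scalar.

\begin{lemma}\label{attach}
If $w_B\ne0$, then $w_B$ lies in $W_L$ for exactly one $L\in I$. If moreover $w_B\in\MM w_L$, then $w_L$ is a multiple of the differential of a function of degree one.
\end{lemma}

\begin{proof}
The spaces $U_L$, $L\in I$, together with the spans of the sets $B\cap U_L$, $L\notin I$, define a plane containing $r$. The vertices outside $I$ form one block, with kernel $\MM r$, whose sums are the multiples of $w_B$. The set $I$ is not a block, since $w_B\ne0$. So Lemma \ref{plane} applies and provides $L_0$.

If $L\in I$ is injective, then $w_B\in W_{L_0}=W_L$. Otherwise $I$ is a union of at least two blocks. If one of them is $I\setminus\{L\}$, its kernel shows that $w_B\in W_L$. The two remaining cases contradict primitivity.
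\begin{itemize}
\item Some block $J\subset I$ has $2\le|J|\le|I|-2$. Then $r$ is the sum of two relations supported in $J\cup\{L_0\}$ and $(I\setminus J)\cup\{L_0\}$.
\item All blocks in $I$ are singletons and $|I|\ge3$. Then $r$ is a sum of relations supported in the pairs $\{L,L_0\}$.
\end{itemize}

If $w_B\in\MM w_L$, there is no injective vertex and there are exactly three blocks: $\{L\}$, $I\setminus\{L\}$ and the outer one. This gives the second assertion. Finally, suppose $w_B\in W_L\cap W_{L'}$ for distinct $L,L'\in I$. Then $I=\{L,L'\}$ and $w_B\in\MM w_L$ by Lemma \ref{corank}, which contradicts Lemma \ref{small}.
\end{proof}

We say that $B$ is \emph{attached at $L$} if $0\ne w_B\in W_L$.

\begin{prop}\label{cut}
Every finite set $J\supset I$ has a partition into subsets $J_L\ni L$, $L\in I$, such that
$$R_J=\MM r\oplus\bigoplus_{L\in I}R_{J_L}.$$
Every edge $I'\subset J$ other than $I$ is contained in one of the $J_L$.
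\end{prop}

\begin{proof}
For each $L'\in J\setminus I$, take a basis $(\omega_i)$ of $U_{L'}$ and all sums $\omega_i+\omega_j$, $i<j$. Consider all these vectors modulo $W_I$. None is zero, by Lemma \ref{attach} and \eqref{star}. Split this configuration into its connected components, that is, into the finest partition whose spans are in direct sum. The dependences between $\omega_i$, $\omega_j$ and $\omega_i+\omega_j$ show that the vectors coming from one $L'$ lie in one component.

Choose a basis of a component among its vectors. Every other vector of the component lies in a unique minimal dependent set whose remaining elements are in the basis, its \emph{fundamental circuit}. These circuits span the dependences. By connectedness, any two of them are joined by a chain $B_0,\dots,B_l$ of fundamental circuits in which consecutive members meet.

We claim that no two fundamental circuits of a component are attached at different vertices. Otherwise, choose the basis and a chain whose ends are attached at $L\ne L'$, with $l$ minimal. Then $w_{B_i}=0$ for $0<i<l$, and non consecutive members are disjoint. Exchange a basis vector $e\in B_0\cap B_1$ for the vector of $B_1$ outside the basis. The sets $B_1,\dots,B_l$ remain fundamental. The set $B_0$ is replaced by the circuit $B_0'\supset B_1\setminus B_0$ obtained by eliminating $e$, and
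$$w_{B_0'}=w_{B_0}-\lambda w_{B_1},\qquad\lambda\ne0.$$
If $l\ge2$, then $B_0',B_2,\dots,B_l$ is a shorter chain. So $l=1$. By Lemma \ref{attach}, $w_{B'_0}$ lies in some $W_{L''}$ with $L''\in I$, and in neither $W_L$ nor $W_{L'}$. The displayed equation is then a relation of size three supported in $I$, hence a multiple of $r$. By Lemma \ref{attach}, its three terms are multiples of differentials of functions of degree one. This contradicts Lemma \ref{small} and proves the claim.

Assign each component to the vertex at which its fundamental circuits are attached, or to any vertex of $I$ if none is attached. This defines the $J_L$. Given a relation in $R_J$, the sum of its terms over $J_L\setminus\{L\}$ lies in $W_I$, and therefore in $W_L$. After subtracting suitable elements of the $R_{J_L}$, we are left with an element of $R_I=\MM r$. The sum is clearly direct.

Now let $r'=cr+\sum r_L$ be primitive, with support $I'\ne I$. Let $I_0\ne\emptyset$ be the set of $L$ with $r_L\ne0$, and put $B_L=\supp(r_L)\setminus\{L\}$, a nonempty subset of $I'$. If $\supp(r_L)\subset I'$ for some $L\in I_0$, Lemma \ref{corank} gives $I'\subset J_L$, as required. Otherwise $c\neq0$, the $L$-term of $r_L$ is $-cw_L$ for each $L\in I_0$, and
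$$I'=(I\setminus I_0)\sqcup\bigsqcup_{L\in I_0}B_L .$$
Thus $|I'|\ge|I|$, with equality only if all $|B_L|=1$. Also $|I'|\ge|\supp(r_L)|+|I|-2$. Since $r'$ is primitive, either $|I'|=|I|$, or some $r_L$ is primitive of size $|I'|$, which forces $|I|=2$. In both cases there is $L\in I_0$ such that $r_L$ is primitive and one of $r,r_L$ has size two. By the direct sum and Lemma \ref{corank}, $R_{I\cup B_L}$ is the plane spanned by $r$ and $r_L$. It has three blocks $\{L\}$, $I\setminus\{L\}$, $B_L$ and no injective vertex. By Lemma \ref{plane}, $w_L$ is a multiple of the differential of a function of degree one, contradicting Lemma \ref{small}.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{forest}}\label{sec:proofforest}
Suppose that $I_1,\dots,I_k$ form a cycle, and cut along $I_1$. The edges $I_2,\dots,I_k$ all lie in the same part, because consecutive ones meet. This part then contains two vertices of $I_1$, which is absurd. So the edges form a forest, and it is admissible by Lemma \ref{small}. Let $r_I$ be a generator of $R_I$.

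Let $J\subset\LL$ be a finite set that meets each tree in the empty set, a vertex, or a connected union of edges. Root each tree, in $J$ when possible. Consider a combination of the $r_I$ that involves an edge not contained in $J$, and take such an edge as far from the root as possible. It has a vertex outside $J$ that belongs to no other edge involved, so the combination is not supported in $J$. This shows that the $r_I$ are independent (take $J=\emptyset$), and that those with $I\subset J$ form a basis of $R_J$. The rank of the forest on $J$ is therefore $\dim\sum_JW_L\le n$, and \eqref{step} gives $|J|\le2n$. Every finite subset of $\LL$ is contained in such a $J$, so $\LL$ is finite.

For an edge $I$, we have $\dim R_I=1$. So the image of $X$ in $\prod_I\Pp^{a_L}$ is Zariski dense in an irreducible hypersurface $F_I=0$, which involves every factor. In general affine coordinates, the degree of $F_I$ in the factor $L$ is its degree in any one coordinate of that factor. This coordinate is a rational function of all the others, by Lemma \ref{connected}. Hence $F_I$ is multilinear. Finally, the Zariski closure of the image in $\prod_\LL\Pp^{a_L}$ has dimension $\dim\sum W_L$, which is the rank. At its general point the $dF_I$ are independent, since they yield the $r_I$. It is therefore a component of their zero set.\qed

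\subsection{Realization of admissible forests}\label{sec:examples}
We follow the construction of the given forest step by step. We build a connected smooth complete intersection $Y\subset\prod\Pp^{a_v}$ of multilinear forms indexed by the edges, surjecting onto each factor. We also build a smooth rational curve $C\subset Y$, mapped isomorphically onto a line in each factor, with $T_Y|_C$ ample. Denote the hyperplane classes by $H_v$. We maintain two properties.
\begin{enumerate}
\item[(a)] A rational function on $Y$ whose polar divisor has degree one on $C$ is a ratio of linear forms on one factor.
\item[(b)] The function fields of two different factors share only the constants.
\end{enumerate}
We start with a line in $\Pp^a$. To add a root, take $Y'=Y\times\Pp^a$ and the graph of an isomorphism from $C$ to a line. Property (b) is clear, and (a) follows from the K\"unneth formula and Lemma \ref{positive}.

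To attach an edge $\{v\}\cup S$ with $S=\{1,\dots,k\}$, set $Q=\prod_S\Pp^{a_j}$, so that $\dim Q\ge2$. Let $Y'\subset Y\times Q$ be defined by a general multilinear form $F(u,z)$ on $\Pp^{a_v}\times Q$. It is smooth and connected by Bertini's theorem. It surjects onto $Q$, and $p:Y'\to Y$ is onto with connected fibers.

\smallskip
\emph{The curve.} Choose lines in the new factors, with coordinates $x_j$, and let $x$ be a coordinate on the image of $C$ in $\Pp^{a_v}$. Let $F_0$ be a form whose restriction to the product of these lines is
$$\sum_{j=1}^k(x_j-x)\,x_1\cdots x_{j-1}.$$
It vanishes on the graph $C'=\{x_j=x\}$ over $C$, where $\partial F_0/\partial x_j=x^{j-1}$. So the differential $T_Q|_{C'}\to\OO(k+1)$ is onto, and its kernel has no section after twisting by $\OO(-2)$. The rank and the degree of this kernel are both $\dim Q-1$, so it is a sum of copies of $\OO(1)$. Consequently the graph persists, with the same property, when $F_0$ is perturbed to a general $F$. We obtain $C'\subset Y'$ with $T_{Y'}|_{C'}$ ample.

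\smallskip
\emph{Divisors.} Fix $j\in S$ and forget the $j$-th factor. If $a_j\ge2$, this makes $Y'$ a projective bundle, outside a subset of codimension $\ge2$ in $Y'$. If $a_j=1$, it makes $Y'$ the blow-up of the base locus of a general pencil in $|H_v+\sum_{i\ne j}H_i|$. That locus is irreducible by Bertini's theorem, since $a_v+\sum_{i\ne j}a_i\ge3$ by admissibility. In both cases, $\Pic(Y')$ is generated by $\Pic(Y)$ and the $H_i$, $i\in S$. Moreover, the lines in the $j$-th factor that lie in $Y'$ sweep out at least a divisor.

The curves $C_t\times\{z\}\subset Y'$, where $C_t$ is a deformation of $C$, also fill an open subset of a divisor or of $Y'$. If $a_v=1$, this divisor is $Y\times\{z: F(\cdot,z)\equiv0\}$. If $a_v\ge2$, choose $z$ such that $F(\cdot,z)$ is nonzero and vanishes on $C$. Its leading term is a section of $N_{C/Y}^*(1)$, which splits off a summand $\OO(1)$ of $N_{C/Y}$. So $Y'\to Q$ is a submersion along $C\times\{z\}$, and its relative tangent bundle is ample on this curve. The deformations of the curve thus fill an open subset of $Y'$, and those through a general point fill an open subset of its fiber.

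\smallskip
\emph{Property (a).} Let $h$ be a function on $Y'$ with polar divisor $D\sim p^*D_0+\sum d_jH_j$ and $D\cdot C'=1$. As $D$ moves without fixed component, it has nonnegative degree on the curves just described. Hence all the terms of
$$1=D_0\cdot C+\sum d_j$$
are nonnegative. If all $d_j=0$, then $h$ comes from $Y$ and we conclude by induction. Otherwise $D\sim p^*D_0+H_j$ with $D_0\cdot C=0$, and there are two cases.

If $k\ge2$, the bundle $D_0+H_j-Y'$ on $Y\times Q$ has degree $-1$ on some new factor, so it has no cohomology. Thus $H^0(D)=H^0(D_0)\otimes H^0(H_j)$, where $h^0(D_0)\le1$ by Lemma \ref{positive}, and $h$ is a ratio of linear forms. If $k=1$, then $a_v\ge2$ and $h$ is constant on the curves $C_t\times\{z\}$. So $h$ is algebraic over $\CC(Q)$, and Lemma \ref{linear} applies.

\smallskip
\emph{Property (b).} For two new factors, use the surjectivity of $Y'\to Q$. For an old and a new one, consider the image in $\Pp^{a_j}$ of a general fiber of $p$. It is the whole space if $k\ge2$. If $k=1$, it is a hyperplane moving in a linear system of dimension $\min(a_v,a_j)\ge2$. A function that is constant on these images is constant.

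\smallskip
\emph{Conclusion.} For the final germ $(Y,C)$, Lemmas \ref{model} and \ref{connected} give $\MM=\CC(Y)$. Let $L\in\LL$. By (a), the irreducible Grassmannian of pencils in $H^0(L)$ is covered by finitely many Grassmannians of pencils of linear forms. So $H^0(L)$ is the space of linear forms on one factor. By (b), the $H_v$ are pairwise non isomorphic on the germ. This proves the converse when the rank is $n$.

If $\dim Y<n$, let $X$ be the total space of $n-\dim Y$ copies of $H_v^{\otimes3}$ over $Y$. A section of a line bundle of degree $\le2$ on $(X,C)$ that vanishes on $Y$ is zero, because its leading term along $Y$ takes values in a sum of line bundles of negative degree. So a function $s_1/s_0$ of degree one restricts to a function $t_1/t_0$ of degree one on $Y$, and $s_1t_0-s_0t_1=0$ on $X$. Thus $X$ and $Y$ have the same functions of degree one.\qed

\section{Neighborhoods with several transverse fibrations}\label{sec:several}

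In this section $Z=C$, and a coordinate on $C$ turns fibrations into functions of degree one. The rank of a set of fibrations is the generic rank of their differentials. Fibrations are \emph{in general position} if any $n$ of them have rank $n$. A finite set $E$ of fibrations of rank $n$ is \emph{$3$-connected} if, for $k=1,2$, it has no partition $E=E'\sqcup E''$ with
$$|E'|,|E''|\ge k\qquad\text{and}\qquad\operatorname{rank}E'+\operatorname{rank}E''<n+k.$$
This holds for $n+2$ fibrations in general position, and for any three distinct fibrations when $n=2$.

\begin{thm}\label{main}
Let $(X,C)$ be a germ of complex manifold of dimension $n\ge2$ along a smooth rational curve with ample normal bundle.
\begin{enumerate}
\item The transverse fibrations form a disjoint union of at most $\max\{\lfloor\frac{3n-1}2\rfloor,\,2n-3\}$ affine spaces, of even dimensions $\le2n-2$. The dimension $2n-2$ occurs if, and only if, $(X,C)$ is linear.
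\item If there are finitely many transverse fibrations, there are at most $\lfloor\frac{3n-1}2\rfloor$.
\item If there are $n+2$ transverse fibrations in general position, or more generally a $3$-connected set of rank $n$, then $(X,C)$ is linear.
\end{enumerate}
The bounds in {\rm(1)} and {\rm(2)} are attained for every $n$. For every $n\ge3$, there are non linear neighborhoods with $n+1$ fibrations in general position.
\end{thm}

\subsection{Edges with three vertices}
Weights $\ge2$ allow larger forests, and a bundle of such weight contributes no fibration if it has a base point on $C$. So for (2) we need one more lemma.

\begin{lemma}\label{basepoint}
If an edge $\{L,L',L''\}$ has $L'$ and $L''$ regular of weight one, then $L$ is regular of weight $\ge2$.
\end{lemma}

\begin{proof}
The weight is $\ge2$ by admissibility. Write the equation of the edge as $\sum_{i=1}^ks_iF_i(y,z)=0$. Here the $s_i\in H^0(L)$ are independent, and the $F_i$ are independent bilinear forms in bases $y=(y_0,y_1)$ of $H^0(L')$ and $z=(z_0,z_1)$ of $H^0(L'')$. Irreducibility excludes $k=1$ and Lemma \ref{small} excludes $k=2$.

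If $L$ is not regular, all its sections vanish at some point $q\in C$. We may assume $y_1(q)=z_1(q)=0$. The differentials $ds_i(q)$ are independent by Lemma \ref{jets}, so all $F_i$ vanish at $(y(q),z(q))$. Hence $k=3$ and, after a change of basis, the equation reads
$$y_1(s_1z_1+s_2z_0)=-s_3\,y_0\,z_1 .$$
By Lemma \ref{positive}, the divisor of $y_1$ equals that of $s_3$ or that of $z_1$. So $L'$ is isomorphic to $L$ or $L''$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(1) By Proposition \ref{affine} and Lemma \ref{jets}, it remains to bound $|\LL|$. Suppose that some weight is $\ge2$, and take that vertex as a root. It contributes $1\le2a_L-3$ to the number of vertices. Any other root contributes $1\le2a_L$, and any edge contributes $|S|\le2\delta$ by \eqref{step}. Thus $|\LL|\le2n-3$. If all weights are $1$, the number of fibrations is finite and (2) applies.

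\smallskip
(2) Here all regular vertices have weight one, and their number $g$ is the number of fibrations. We claim that attaching an edge adds at most $3\delta/2$ regular vertices. If $|S|=1$, it adds none, by admissibility. If $|S|=2$, it adds at most one, by Lemma \ref{basepoint}. If $|S|\ge3$, then $|S|\le\frac32(|S|-1)\le\frac32\delta$. A root contributes at most $1\le(3a_L-1)/2$. Summing, we get $g\le(3n-1)/2$.

\smallskip
(3) Let $E$ be $3$-connected of rank $n$. If all $h\in E$ have the same bundle $L$, then $a_L=n$ and Lemma \ref{jets} concludes. Assume the contrary. The bundles $L_h$ lie in a single tree, by the condition for $k=1$. Choose an edge $I$ on the path between two of them, and write $r_I=(w_L)$. Removing $I$ cuts the tree into branches indexed by $L\in I$, and cuts $E$ into subsets $E_L$, at least two of which are nonempty.

A dependence among the $dh$, $h\in E$, gives a relation, which we expand in the basis of section \ref{sec:proofforest}. If $c$ is the coefficient of $r_I$, the partial sum of the dependence over $E_L$ is $cw_L$. By the condition for $k=1$, some dependence has $c\ne0$. So each $E_L$ is nonempty, and $w_L$ lies in the span of its differentials. Moreover, if $E'$ is a union of sets $E_L$, the spans of $E'$ and $E\setminus E'$ meet in dimension at most one. By the condition for $k=2$, one of these two sets has at most one element. This leaves two cases: $|I|=2$ and some $E_L$ is a singleton, or $|I|=3$ and all $E_L$ are singletons. Both contradict Lemma \ref{small}.

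\smallskip
For sharpness we use the converse in Theorem \ref{forest}. For odd $n$, take $(n-1)/2$ edges of size four through a common vertex, with all weights $1$. The rank is $n$ and there are exactly $(3n-1)/2$ fibrations. For even $n$, add an isolated vertex of weight $1$ to the forest for $n-1$. To get $2n-3$ affine spaces, take $n-2$ edges of size three through a vertex of weight $2$, with all other weights $1$. Finally, for $n\ge3$, a single edge with $n+1$ vertices of weight $1$ gives exactly $n+1$ fibrations, in general position.\qed

\section{Application to submanifolds of higher dimension}\label{sec:higher}

\begin{thm}\label{higher}
Let $(X,Z)$ be a germ of $n$-dimensional complex manifold along a connected projective manifold $Z\not\simeq\Pp^1$ of dimension $1\le d<n$, with ample normal bundle.
\begin{enumerate}
\item If $Z\not\simeq\Pp^d$, there is at most one transverse fibration.
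\item If $Z\simeq\Pp^d$, the transverse fibrations form a disjoint union of affine spaces of dimensions $(d+1)(a_i-d)$, where $a_i\ge d$ and $\sum a_i\le n$. Every such nonempty list $(a_i)$ occurs. In particular, the largest finite number of fibrations is $\lfloor n/d\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If two retractions first differ at order $k\ge1$, their difference is a nonzero morphism $\Sym^kN\to T_Z$. Its image is an ample subsheaf of $T_Z$. By Liu's theorem \cite{Liu}, a projective manifold whose tangent bundle contains a nonzero ample subsheaf is a projective space.

\smallskip
(2) By Proposition \ref{affine}, the inequality follows if the spaces $W_L$, for regular $L$, are in direct sum. Otherwise, let $I$ be a minimal set of regular bundles with $R_I\ne0$. By Lemma \ref{corank}, $R_I$ is a line, so general affine coordinates on the factors $\Pp^{a_L}$, $L\in I$, form a circuit. Let $\phi:X\dashrightarrow Y$ be the corresponding model, of dimension $m$. By Lemma \ref{model} and Hartogs' theorem, $\bigwedge^md\phi$ is a nonzero section $\sigma$ of $\Omega_X^m\otimes\phi^*K_Y^{-1}$. By \eqref{canonical}, $\phi^*K_Y^{-1}$ has degree $m+1$.

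Choose distinct $L,L'\in I$, and corresponding retractions $\pi,\pi'$. Both factor rationally through $\phi$. So $\sigma$ takes values in the subbundle $\pi^*K_Z\otimes\Omega^{m-d}_{X/Z}\otimes\phi^*K_Y^{-1}$, whose restriction to $Z$ is $\bigwedge^{m-d}(N^*(1))$. On each line, the summands of this bundle have degree $\le0$. Hence $\sigma$ does not vanish identically on $Z$. It vanishes nowhere on $Z$, since otherwise it would vanish on all lines through a point.

Thus $\sigma$ defines a regular foliation near $Z$, whose leaves lie in the fibers of $\pi$ and of $\pi'$. Let $\JJ$ be the sheaf on $Z$ of local first integrals that vanish on $Z$. Then $N_0^*=\JJ/\JJ^2$ is the subbundle of $N^*$ defined by $\sigma$, and $N_0^*(1)$ has degree zero. So $N_0^*(1)$ is trivial on every line, and therefore trivial \cite[Chapter I, Theorem 3.2.1]{OSS}. Since $d\ge2$, we get
$$H^1(Z,\JJ^k/\JJ^{k+1})=H^1(Z,\Sym^kN_0^*)=0\qquad(k\ge1).$$
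The bundle $M=L'\otimes L^{-1}$ has transition functions in $1+\JJ$. It is therefore trivial on every infinitesimal neighborhood of $Z$. The trivializations are unique once normalized on $Z$, so they define a nowhere vanishing formal section $s$ of $M$.

This section converges (compare Hirschowitz \cite{Hi}). Indeed, let $q\in Z$, parametrize a line by $f_0$ with $f_0(\infty)=q$, and let $T_0\subset T$ be the submanifold where $f_t(0)=f_0(0)$. As $M$ has degree zero, its pull-back to $T_0\times\Pp^1$ has a unique holomorphic section equal to $s(f_0(0))$ along $T_0\times\{0\}$. The pull-back of $s$ coincides with it, since formal functions along $\{0\}\times\Pp^1$ depend only on $t$. The map $t\mapsto f_t(\infty)$ is a submersion on $T_0$, so $s$ converges at $q$. Hence $L\simeq L'$, a contradiction.

For the converse, embed $\Pp^d$ diagonally in $Y=\prod\Pp^{a_i}$ and enlarge $Y$ to dimension $n$ as at the end of section \ref{sec:examples}. Along a line of $Z$, this is the neighborhood built there for the forest without edges. So the retractions are exactly the linear projections from the factors.
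\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Threefolds and hypercomplex structures}
An admissible forest of rank $\le3$ either has no edge, or is a single edge with weights $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$. The first of these is realized by the flag threefold.

Recall that the twistor space of an anti-self-dual conformal four-manifold contains rational curves with normal bundle $\OO(1)^2$, and that their neighborhoods are linear only in the conformally flat case \cite{AHS}. A hypercomplex structure compatible with the conformal class and the orientation, taken up to rotation, determines and is determined by a transverse fibration that commutes with the real structure (see \cite{Bo}).

\begin{cor}
A germ of Riemannian anti-self-dual conformal four-manifold which is not conformally flat has at most four compatible hypercomplex structures, up to rotation.
\end{cor}

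\begin{proof}
The real structure induces the antipodal map on the twistor line. So for such a fibration $\pi$, the space $H^0(\pi^*\OO(1))$ is quaternionic and the weight is odd. The weight is not $3$, by Lemma \ref{jets}, so it is $1$. An admissible forest of rank $\le3$ has at most four vertices.
\end{proof}

\subsection{Open questions}
\begin{itemize}
\item {\bf Moduli}: Theorem \ref{forest} classifies the relations between functions of degree one, not the germs themselves. Surfaces with two fibrations have functional moduli \cite{FL}. What are the moduli of germs with a given forest?
\item {\bf Higher degree}: Lemma \ref{connected} is specific to degree one. Is there an analogue of the forest for functions of degree two, and what is the sharp bound on the number of isolated pencils?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AA} S. Agafonov, T. Alves, \emph{Fractional-linear integrals of geodesic flows on surfaces and Nakai's geodesic 4-webs}, Adv. Geom. (2024), arXiv:2306.17540.

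\bibitem{An} A. Andreotti, \emph{Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves}, Bull. Soc. Math. France 91 (1963), 1--38.

\bibitem{AHS} M. Atiyah, N. Hitchin, I. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978), 425--461.

\bibitem{Bo} C. Boyer, \emph{A note on hyperhermitian four-manifolds}, Proc. Amer. Math. Soc. 102 (1988), 157--164.

\bibitem{Br} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

\bibitem{CE} W. Cunningham, J. Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980), 734--765.

\bibitem{DL} A. Dress, L. Lov\'asz, \emph{On some combinatorial properties of algebraic matroids}, Combinatorica 7 (1987), 39--48.

\bibitem{CRAS} M. Falla Luza, F. Loray, \emph{On the number of fibrations transverse to a rational curve in complex surfaces}, C. R. Math. 354 (2016), 470--474.

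\bibitem{FL} M. Falla Luza, F. Loray, \emph{Projective structures, neighborhoods of rational curves and Painlev\'e equations}, Mosc. Math. J. 23 (2023), 59--95, arXiv:1707.07868.

\bibitem{FLP} M. Falla Luza, F. Loray, J. V. Pereira, \emph{Submanifolds with ample normal bundle}, arXiv:2303.12553.

\bibitem{FR} M. Falla Luza, R. Rosas, \emph{Neighborhoods of curves with a prescribed number of foliations}, arXiv:2608.02174.

\bibitem{FS} M. Falla Luza, P. Sad, \emph{Positive neighborhoods of rational curves}, arXiv:1602.07445.

\bibitem{FP} W. Fulton, R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem{Hi} A. Hirschowitz, \emph{On the convergence of formal equivalence between embeddings}, Ann. of Math. 113 (1981), 501--514.

\bibitem{IM} A. Ingleton, R. Main, \emph{Non-algebraic matroids exist}, Bull. London Math. Soc. 7 (1975), 144--146.

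\bibitem{Ko} K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. 75 (1962), 146--162.

\bibitem{Kru} B. Kruglikov, \emph{On fractional-linear integrals of geodesics on surfaces}, arXiv:2412.04907.

\bibitem{Kry} W. Kry\'nski, \emph{Webs and projective structures on a plane}, arXiv:1303.4912.

\bibitem{Larson} M. Larson, \emph{F-rationality of multiplicity-free subvarieties}, arXiv:2608.16999.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Liu} J. Liu, \emph{Characterization of projective spaces and $\Pp^r$-bundles as ample divisors}, Nagoya Math. J. 233 (2019), 155--169.

\bibitem{Lv} S. Lvovski, \emph{On fields of meromorphic functions on neighborhoods of rational curves}, arXiv:2408.14061.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

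\end{thebibliography}

\end{document}
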